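\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\QR}{\mathbb{Q}}
\newcommand{\Eout}{\mathbb{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\Emu}{\mathbf{E}_\mu}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\half}{\tfrac{1}{2}}

\title{Information Geometric Nonlinear Filtering:\\
       A Short Proof of the Evolution Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Newton's theorem that the posterior distribution
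of a nonlinear filter remains on a Hilbert manifold of probability measures, and obeys
an It\^{o} equation there. The hypotheses and conclusions are those of the original.
The right-hand side of the equation is expanded in a Fourier series, and a subsequence
of the partial sums is shown to converge almost everywhere to the left-hand side. This
yields the equation and membership of the manifold in one step, and for all times at
once. Neither the stochastic Fubini theorem nor any a-priori bound on the posterior
density is needed.
\end{abstract}

\section{Introduction} \label{se:intro}

Consider a Markov signal $(X_t,\,t\ge 0)$ with state space $\bX$, which is seen only
through the $\R^d$-valued process
\begin{equation}
Y_t = \int_0^t h_s(X_s)\,ds + B_t. \label{eq:obs}
\end{equation}
Here $h:[0,\infty)\times\bX\to\R^d$ is Borel measurable, and the Brownian motion $B$ is
independent of the signal. The nonlinear filter is the process $\Pi$ of conditional
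distributions of $X_t$ given $(Y_s,\,s\le t)$. In many problems $\Pi_t$ has a density
$\pi_t$ with respect to a reference probability measure $\mu$, and $\pi_t(x)$ obeys a
scalar It\^{o} equation for almost every $x$.

The main result of Newton \cite{newt15} (Proposition 3.1 there) converts this family of
scalar equations into a single equation on the Hilbert manifold $M$ of \cite{newt12}.
It has two parts: $\Pi$ never leaves $M$, and its image under the chart of $M$ is an
It\^{o} process with explicit coefficients. The connection made in \cite{newt15}
between Shannon information and quadratic variation in the Fisher metric rests on this
result.

The proof in \cite{newt15}, which is the only one we know of, treats the two parts in
turn. It\^{o}'s rule is applied to $\pi_t(x)+\log\pi_t(x)$, and the two resulting
integrals are shown to be square-integrable in $x$. The drift requires an inequality of
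Minkowski type. The stochastic integral requires localisation, the stochastic Fubini
theorem and an integrated form of Doob's $L^2$ inequality. A further inequality
separates $\pi_t$ from $\log\pi_t$, and gives the first part. The second is then checked
coordinate by coordinate. This takes another localised estimate, another use of the
stochastic Fubini theorem, and a continuity argument to pass from fixed times to all
times.

We keep the pointwise use of It\^{o}'s rule and the orthonormal basis from that proof,
but argue in the opposite direction. In order to compute the Fourier coefficients of
the {\em left-hand} side of the equation, one must first prove that it is
square-integrable. The {\em right-hand} side lies in the Hilbert space by construction,
and so we sum its Fourier series instead. The partial sums are finite, and so they obey
scalar It\^{o} equations at each $x$ by linearity alone. The continuity of the scalar
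integral then identifies their limit, and square-integrability is a consequence.

The underlying principle, that pointwise and function-space-valued stochastic integrals
agree, is well known. The closest argument we know is that of Krylov
\cite[section 4]{kryl}, who constructs pointwise versions of $L^p$-valued integrals as
almost-everywhere limits of finite sums, using step processes and moment inequalities.
Results for Banach function spaces can be found in \cite{nvw,veya}, and the treatment
of parameter-dependent integrals through convergence in probability is classical
\cite{styo}. None of these results is used below. What is offered here is a shorter
route to Newton's theorem, not a new principle.

Section \ref{se:manif} recalls the definition of $M$, and proves a lemma that lifts
scalar It\^{o} equations to its model space. Section \ref{se:filter} states the theorem
and deduces it from the lemma. Section \ref{se:concl} comments on the ingredients of
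the proof.

\section{The Hilbert Manifold $M$} \label{se:manif}

Let $\bX$ be a complete separable metric space with Borel $\sigma$-algebra $\cx$, and
let $\mu$ be a probability measure on $\cx$, with expectation $\Emu$. For a real or
vector-valued measurable function $f$ on $\bX$, we write
$\|f\|:=(\Emu|f|^2)^{1/2}\in[0,\infty]$. Let $\cl^2$ be the set of real $f$ with
$\|f\|<\infty$, and let $H\subset L^2(\mu)$ be the (separable) Hilbert space of
equivalence classes with zero mean. For real measurable $f$, $\Lambda f\in H$ denotes the
class of $f-\Emu f$ if $f\in\cl^2$, and is zero otherwise.

The manifold $M$ of \cite{newt12} consists of the probability measures $P$, equivalent
to $\mu$, whose densities satisfy $p\in\cl^2$ and $\log p\in\cl^2$. Its chart is
\begin{equation}
\phi(P) := \Lambda p + \Lambda\log p. \label{eq:chart}
\end{equation}
We need nothing about $M$ beyond these definitions.

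Let $\eta_0\equiv 1$, and let $\eta_1,\eta_2,\ldots\in\cl^2$ be functions whose classes,
denoted by the same symbols, form an orthonormal basis of $H$. (If $H$ has finite
dimension, then the sums below stop at that dimension.) Let $c_i(f):=\Emu\eta_if$ if
$f\in\cl^2$, and $c_i(f):=0$ otherwise, and let
\[
S_nf := \sum_{i=0}^n c_i(f)\eta_i.
\]
If $f\in\cl^2$, then $\|f-S_nf\|\le\|f\|$ and $\|f-S_nf\|\to 0$. For every real
measurable $f$,
\begin{equation}
|c_i(f)|\le\|f\|, \qquad \|\Lambda f\|_H\le\|f\| \qquad\text{and}\qquad
\Lambda f = \sum_{i\ge 1}c_i(f)\eta_i \ \text{ in } H. \label{eq:four}
\end{equation}
If $f$ is jointly measurable in $x$ and a parameter, then each $c_i(f)$ is measurable in
the parameter by the Fubini-Tonelli theorem, and hence so is $\Lambda f$. The maps
$c_i$, $S_n$ and $\Lambda$ act on vectors componentwise. In particular, if $f$ is
$\R^d$-valued and $*$ denotes transposition, then $\Lambda f^*\in L(\R^d,H)$.

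\subsection{Lifting It\^{o} Equations to $H$} \label{se:lift}

Let $(\Omega,\cf,\PR)$ be a complete probability space with expectation $\Eout$. Let
$(\cy_t)$ be a filtration containing its null sets, with predictable $\sigma$-algebra
$\cp_Y$, and let $\nu$ be a $d$-dimensional $(\cy_t)$-Brownian motion. We use three
textbook facts.
\begin{enumerate}
\item[(S1)] Let $b$ and $\sigma$ be predictable processes with values in $H$ and
  $L(\R^d,H)$, such that $\int_0^T(\|b_t\|_H+\|\sigma_t\|_{HS}^2)\,dt<\infty$ a.s.\ for
  all $T<\infty$, where $HS$ indicates the Hilbert-Schmidt norm. Then the Bochner
  integral $\int_0^tb_s\,ds$ and the It\^{o} integral $\int_0^t\sigma_s\,d\nu_s$ exist
  as continuous $H$-valued processes. Up to indistinguishability, they commute with
  $\langle\eta,\cdot\,\rangle_H$ for each $\eta\in H$ \cite[chapters 1 and 4]{daza}.
\item[(S2)] Let $z_t=z_0+\int_0^tb_s\,ds+\int_0^t\sigma_s^*\,d\nu_s$ be a {\em real}
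  It\^{o} process, and let $r:=|z_0|+\int_0^T(|b_t|+|\sigma_t|^2)\,dt$. Then, for
  $0<\epsilon<1$,
  \[
  \PR\Big(\sup_{t\le T}|z_t|>2\epsilon\Big) \le \epsilon + \PR(r\ge\epsilon^3).
  \]
  (Stop the stochastic integral when $\int_0^t|\sigma_s|^2ds$ reaches $\epsilon^3$. By
  the martingale maximal inequality, the probability that the stopped integral ever
  exceeds $\epsilon$ in modulus is at most $\epsilon$. If $r<\epsilon^3$, then stopping
  has no effect on $[0,T]$, and the other two terms of $z$ contribute less than
  $\epsilon$.)
\item[(S3)] If $(E,\ce,\QR)$ is a complete probability space, then the projection onto
  $E$ of a set in $\cb([0,T])\times\ce$ belongs to $\ce$ \cite[chapter III]{deme}. So
  the supremum over $[0,T]$ of a jointly measurable process on $E$ is $\ce$-measurable.
\end{enumerate}

\begin{lemma} \label{le:lift}
Let $f\in\cl^2$, and let $\xi$, $\alpha$ and $\beta$ be $\cp_Y\times\cx$-measurable,
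with values in $\R$, $\R$ and $\R^d$, respectively. Suppose that
\begin{equation}
\int_0^T\big(\|\alpha_t\|+\|\beta_t\|^2\big)\,dt < \infty
  \quad\text{a.s., for all } T<\infty, \label{eq:int}
\end{equation}
and that, for $\mu$-almost every $x$, the following equation holds at $x$, almost surely
for all $t\ge 0$:
\begin{equation}
\xi_t = f + \int_0^t\alpha_s\,ds + \int_0^t\beta_s^*\,d\nu_s. \label{eq:point}
\end{equation}
Then, almost surely for all $t\ge 0$, $\xi_t\in\cl^2$ and
\begin{equation}
\Lambda\xi_t = \Lambda f + \int_0^t\Lambda\alpha_s\,ds
               + \int_0^t\Lambda\beta_s^*\,d\nu_s. \label{eq:lifted}
\end{equation}
\end{lemma}

\begin{proof}
Let $a_t$ be the right-hand side of (\ref{eq:lifted}), which is well defined by
(\ref{eq:four}), (\ref{eq:int}) and (S1). For $i,n\ge 0$, define the continuous processes
\[
a_t^i := c_i(f) + \int_0^tc_i(\alpha_s)\,ds + \int_0^tc_i(\beta_s)^*\,d\nu_s
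\qquad\text{and}\qquad
\xi_t^n := \sum_{i=0}^na_t^i\eta_i.
\]
According to (S1), $a^i=\langle\eta_i,a\rangle_H$ for all $i\ge 1$. So, almost surely,
\begin{equation}
\xi_t^n \to a_t^0 + a_t \quad\text{in } L^2(\mu), \text{ for all } t\ge 0.
  \label{eq:l2lim}
\end{equation}

On the other hand, by linearity, $\xi^n$ satisfies (\ref{eq:point}) at every $x$, with
$(S_nf,S_n\alpha,S_n\beta)$ in place of $(f,\alpha,\beta)$. Fix $T<\infty$, equip
$\Omega\times\bX$ with the completion $\QR$ of $\PR\otimes\mu$, and let
\begin{align*}
\Delta_n &:= \sup_{t\le T}|\xi_t-\xi_t^n|, \\
r_n &:= |f-S_nf| + \int_0^T\big(|\alpha_t-S_n\alpha_t|+|\beta_t-S_n\beta_t|^2\big)\,dt.
\end{align*}
These are $\QR$-measurable, the first by (S3). Tonelli's theorem gives
\[
\Emu r_n \le \|f-S_nf\|
  + \int_0^T\big(\|\alpha_t-S_n\alpha_t\|+\|\beta_t-S_n\beta_t\|^2\big)\,dt,
\]
and this tends to zero a.s., by dominated convergence and (\ref{eq:int}). Applying (S2)
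to $\xi-\xi^n$ at almost every $x$, integrating over $x$, and using Markov's inequality,
we obtain
\[
\QR(\Delta_n>2\epsilon)
  \le \epsilon + \QR(r_n\ge\epsilon^3)
  \le \epsilon + \Eout\big(1\wedge\epsilon^{-3}\Emu r_n\big)
  \to \epsilon
\]
for any $0<\epsilon<1$. Thus $\Delta_n\to 0$ in $\QR$-probability, and so
$\QR$-almost everywhere along a subsequence $(n_k)$. By Fubini's theorem, almost surely,
\begin{equation}
\xi_t^{n_k} \to \xi_t \quad\mu\text{-almost everywhere, for all } t\le T.
  \label{eq:aelim}
\end{equation}
The limits in (\ref{eq:l2lim}) and (\ref{eq:aelim}) must agree $\mu$-almost everywhere.
So, almost surely for all $t\le T$, $\xi_t\in\cl^2$ and, since $a_t^0$ does not depend
on $x$, $\Lambda\xi_t=a_t$. Taking $T=1,2,\ldots$ completes the proof.
\end{proof}

\section{The $M$-Valued Nonlinear Filter} \label{se:filter}

We now adopt the setting of \cite[section 3]{newt15}. The pair $(X,Y)$ of
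(\ref{eq:obs}) is defined on $(\Omega,\cf,\PR)$, and $(\cy_t)$ is the filtration of $Y$,
augmented by the null sets. The signal has c\`{a}dl\`{a}g paths. Its law $P_t$ at time $t$
has a $\mu$-density $p_t$ that solves $\partial p_t/\partial t=\ca_tp_t$, where the
$\ca_t$ are linear operators acting on functions on $\bX$. The following are the
hypotheses of \cite{newt15}, with the same labels. In them, $T<\infty$ is arbitrary.
\begin{enumerate}
\item[(F1)] $P_0\in M$.
\item[(F2)] $\int_0^T\Eout|h_t(X_t)|^2\,dt<\infty$.
\item[(F3)] There is a $\cp_Y\times\cx$-measurable process $\pi$, with values in
  $(0,\infty)$, such that almost surely $\Emu\pi_t=1$ for all $t$. The measures
  $\Pi_t(A):=\int_A\pi_t\,d\mu$ satisfy $\Pi_t(A)=\PR(X_t\in A\,|\,\cy_t)$ for each $t$
  and each $A\in\cx$.
\end{enumerate}
Let $\bar h_t:=\Emu\pi_th_t$ if $\Emu\pi_t|h_t|<\infty$, and $\bar h_t:=0$ otherwise, and
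let
\[
g_t := h_t-\bar h_t \qquad\text{and}\qquad \nu_t := Y_t-\int_0^t\bar h_s\,ds.
\]
By the Fubini-Tonelli theorem, $g$ is $\cp_Y\times\cx$-measurable. Under (F2), the
innovations process $\nu$ is a $(\cy_t)$-Brownian motion \cite{lish}; this gives meaning
to the stochastic integral in (F6).
\begin{enumerate}
\item[(F4)] Almost surely, $\pi_t$ is in the domain of $\ca_t$ for all $t$. The process
  $(\ca_t\pi_t)$ is $\cp_Y\times\cx$-measurable, and
  $\int_0^T\|(1+\pi_t^{-1})\ca_t\pi_t\|\,dt<\infty$ a.s.
\item[(F5)] $\int_0^T\big\||g_t|^2\big\|\,dt<\infty$ and
  $\int_0^T\|(\pi_t+1)g_t\|^2\,dt<\infty$ a.s.
\item[(F6)] At $\mu$-almost every $x$, $\pi$ obeys the scalar It\^{o} equation
  \begin{equation}
  \pi_t = p_0 + \int_0^t\ca_s\pi_s\,ds + \int_0^t\pi_sg_s^*\,d\nu_s. \label{eq:pi}
  \end{equation}
\end{enumerate}
The coefficients of the equation on $M$ are
\begin{equation}
u_t := \Lambda\big((1+\pi_t^{-1})\ca_t\pi_t\big), \quad
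\zeta_t := \half\Lambda|g_t|^2, \quad
v_t := \Lambda\big((\pi_t+1)g_t^*\big). \label{eq:coef}
\end{equation}
They are predictable, by the observation following (\ref{eq:four}).

\begin{proposition}[Newton \cite{newt15}] \label{pr:main}
Under (F1--F6):
\begin{enumerate}
\item[(i)] $\PR(\Pi_t\in M \text{ for all } t\ge 0)=1$;
\item[(ii)] almost surely, for all $t\ge 0$,
  \begin{equation}
  \phi(\Pi_t) = \phi(P_0) + \int_0^t(u_s-\zeta_s)\,ds + \int_0^tv_s\,d\nu_s,
    \label{eq:main}
  \end{equation}
  where the integrals are the $H$-valued Bochner and It\^{o} integrals.
\end{enumerate}
\end{proposition}

\begin{proof}
At almost every $x$, $\pi$ is a strictly positive continuous semimartingale, and
It\^{o}'s rule gives
\begin{equation}
\log\pi_t = \log p_0 + \int_0^t\big(\pi_s^{-1}\ca_s\pi_s-\half|g_s|^2\big)\,ds
            + \int_0^tg_s^*\,d\nu_s. \label{eq:logpi}
\end{equation}
Lemma \ref{le:lift} applies to both (\ref{eq:pi}) and (\ref{eq:logpi}). Their initial
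values are in $\cl^2$ by (F1), and (\ref{eq:int}) follows from (F4) and (F5) because
\[
|\ca_t\pi_t|+|\pi_t^{-1}\ca_t\pi_t| = |(1+\pi_t^{-1})\ca_t\pi_t|
\quad\text{and}\quad
|\pi_tg_t|+|g_t| = |(\pi_t+1)g_t|.
\]
So, almost surely, $\pi_t$ and $\log\pi_t$ belong to $\cl^2$ for all $t$. Together with
(F3), this is part (i).

For part (ii), add the two lifted equations. By (\ref{eq:chart}), their left-hand sides
sum to $\phi(\Pi_t)$ and their initial values to $\phi(P_0)$. Every term in the
integrands of (\ref{eq:pi}) and (\ref{eq:logpi}) is square-integrable in $x$ for almost
all $(s,\omega)$, and $\Lambda$ is linear on $\cl^2$. The lifted coefficients therefore
sum to $u_s-\zeta_s$ and $v_s$ for almost all $(s,\omega)$, which gives (\ref{eq:main}).
\end{proof}

\section{Concluding Remarks} \label{se:concl}

The proof above moves only finite sums through a scalar stochastic integral, and its only
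stochastic estimate is the scalar inequality (S2). The $H$-valued integrals enter only
through their existence and their coordinates, (S1), both of which are also used in
\cite{newt15}.

The sole purpose of (S3) is to make $\Delta_n$ measurable. It is needed because the
exceptional set in (F6) may depend on $x$, and the paths of $\pi$ may be irregular on that
set. The same point is implicit in \cite{newt15}, where the pointwise equation is used,
at fixed $\omega$, for all $t$ and almost all $x$. If $\pi$ is taken to have continuous
paths for all $(\omega,x)$, then $\Delta_n$ is a supremum over rational times, and (S3)
can be dropped.

Finally, the argument shows that the mixture and exponential representations of the
filter, $\Lambda\pi_t$ and $\Lambda\log\pi_t$, are separately $H$-valued It\^{o}
processes under (F1--F6). The equation for the second is the starting point for the study
of finite-dimensional exponential filters in \cite[section 4]{newt15}, where it is
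obtained by a second pass through the lifting argument. Here it is one of the two
equations whose sum is (\ref{eq:main}).

\end{document}
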